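\documentclass[]{amsart}

\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ap}{\mathcal{A}_\mathrm{pin}}

\begin{document}

\title[Elementary stability analysis of flat-core $p$-elasticae]{Elementary stability analysis of flat-core pinned $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-elastica, flat-core, stability, Young's inequality.}
\subjclass[2020]{49Q10 and 53A04.}

\begin{abstract}
We give a short, self-contained proof of Miura and Yoshizawa's result that a flat-core pinned $p$-elastica in $\R^d$ is stable exactly when $d=2$ and the curve is quasi-alternating. Stability follows from Young's inequality, and instability from trimming and rescaling. Neither regularity theory nor a classification of critical points is needed.
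\end{abstract}

\maketitle

\section{Introduction}

Miura and Yoshizawa \cite{MY} recently finished determining which pinned $p$-elasticae are stable, a project begun in \cite{MY_Crelle,MY_JLMS}. In this paper we derive both main theorems of \cite{MY} directly from the definitions.

Fix $p\in(1,\infty)$, $d\geq2$, and $P_0,P_1\in\R^d$, and let $L>|P_0-P_1|$. We study the \emph{$p$-bending energy}
\[
\B_p[\gamma]:=\int_0^L|\gamma''|^p\,ds
\]
on the set
\[
\Ap=\Ap(P_0,P_1,L):=\{\gamma\in W^{2,p}(0,L;\R^d)\mid |\gamma'|\equiv1,\ \gamma(0)=P_0,\ \gamma(L)=P_1\}.
\]
Its critical points are the \emph{pinned $p$-elasticae}. Those that minimize $\B_p$ in a $W^{2,p}$-neighborhood in $\Ap$ are called \emph{stable}, and the others \emph{unstable}.

When $p>2$, some critical points are made of straight segments and finitely many congruent loops. These \emph{flat-core} $p$-elasticae were found by Watanabe \cite{nabe14}; see \cite{MY_AMPA,MY_IUMJ,GM} for their place in the classification of $p$-elasticae. A flat-core curve in $\R^2$ is \emph{quasi-alternating} if it begins and ends with a segment and any two consecutive loops of opposite directions are separated by a segment. It is \emph{alternating} if in addition all consecutive loops are so separated. Precise definitions are given in Section~\ref{sect:preliminary}.

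The first theorem concerns the plane.

\begin{theorem}[{\cite[Theorem 1.1]{MY}}]\label{thm:2D}
If $d=2$ and a flat-core pinned $p$-elastica $\gamma\in\Ap$ is quasi-alternating, then $\gamma$ is stable.
\end{theorem}

The proof in \cite{MY} is a reduction to the alternating case, which is the main theorem of \cite{MY_JLMS}. That theorem rests in turn on an auxiliary free boundary problem. One derives its natural boundary conditions, lists its critical points by means of the $p$-elliptic functions of \cite{MY_AMPA}, and compares their energies to identify the minimizers.

Our proof replaces both the reduction and the alternating case. In terms of the tangential angle, $\B_p$ differs by a constant from a phase transition energy with wells at $2\pi\Z$. Young's inequality shows that the loops are the cheapest transitions between wells. A competitor could therefore save energy only by stopping short of a well along one of the segments. Lemma~\ref{lem:segment} excludes this by applying Young's inequality once more, after subtracting from the potential its minimum along the segment.

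The second theorem concerns higher dimensions.

\begin{theorem}[{\cite[Theorem 1.3]{MY}}]\label{thm:nD}
If $d\geq3$, then no flat-core pinned $p$-elastica $\gamma\in\Ap$ is stable.
\end{theorem}

The proof in \cite{MY} has two cases. In each, an admissible competitor of equal energy is shown to violate either the $C^2$-regularity or the natural boundary condition established in \cite{GM}. We keep the first move of one of these constructions, a rotation about the tangent line at the top of a loop. It preserves the energy and moves the endpoints apart. We then cut off the end of the curve and dilate the rest, which restores the constraints and strictly lowers the energy (Lemma~\ref{lem:trim}). There are no cases, and \cite{GM} is not needed. The same lemma gives a quick proof of the converse of Theorem~\ref{thm:2D}, originally due to \cite{MY_Crelle}; see Proposition~\ref{prop:converse}.

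As in \cite{MY}, the two theorems combine with known results on the remaining critical points to describe all local minimizers. This is the only place where we rely on earlier theorems about $p$-elasticae.

\begin{corollary}[{\cite[Corollaries 1.2 and 1.4]{MY}}]\label{cor:all}
For $d=2$, the local minimizers of $\B_p$ in $\Ap$ are exactly the global minimizers and the quasi-alternating flat-core pinned $p$-elasticae. For $d\geq3$, they are exactly the global minimizers.
\end{corollary}

Several of our ingredients have a history. The lower bound for a transition is the Modica--Mortola argument \cite{MM77}, and shifting the potential by a constant is familiar from the Maupertuis--Jacobi principle. For $p=2$, the phase transition structure of the bending energy was exploited by Miura \cite{Miura20}, and by Miura--Wheeler \cite{MW} in their proof of the minimality of the borderline elastica. The analogy is also pointed out in \cite{MY_JLMS}, where the curve is likewise cut inside its segments. For the $p$-Laplacian with a double-well potential, continua of local minimizers were obtained by Dr\'abek--Robinson \cite{DR}, and transition layers were studied through energy bounds by Folino--Plaza--Strani \cite{FPS}. Rescaling was used to construct energy-decreasing perturbations of closed elasticae by Avvakumov--Karpenkov--Sossinsky \cite{AKS}. Our contribution is that Lemmas~\ref{lem:segment} and \ref{lem:trim} suffice for the whole flat-core problem.

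Section~\ref{sect:preliminary} describes flat-core curves through their tangent vectors. Theorem~\ref{thm:2D} is proved in Section~\ref{sect:2D}, and Theorem~\ref{thm:nD} and Corollary~\ref{cor:all} in Section~\ref{sect:nD}.

\section{Preliminary}\label{sect:preliminary}

Except in the proof of Corollary~\ref{cor:all}, we assume $p>2$ from now on. We write $q:=p/(p-1)$, and $e_1,\dots,e_d$ for the standard basis of $\R^d$.

\subsection{Loops}

Set
\[
V(x):=2^{p-1}(1-\cos x)=2^p\sin^2\frac{x}{2}.
\]
Since $p>2$, the function $V^{-1/p}$ is locally integrable. Let $K:=\int_0^\pi V^{-1/p}\,dx$, and let $\varphi:[0,2K]\to[0,2\pi]$ be the inverse of $y\mapsto\int_0^yV^{-1/p}\,dx$. Then $\varphi\in C^1([0,2K])$ and
\begin{equation}\label{eq:phi}
\varphi'=V(\varphi)^{1/p},\qquad \varphi(2K-s)=2\pi-\varphi(s).
\end{equation}
For a unit vector $\sigma\perp e_1$, a \emph{loop of direction $\sigma$} is a curve with tangent vector
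\begin{equation}\label{eq:loop}
\cos\varphi(s)\,e_1+\sin\varphi(s)\,\sigma,\qquad s\in[0,2K].
\end{equation}
At both ends its tangent is $e_1$ and its curvature is zero. Its displacement is a positive multiple of $e_1$, because \eqref{eq:phi} gives $\int_0^{2K}\sin\varphi\,ds=0$ and
\[
\int_0^{2K}\cos\varphi\,ds=2\int_0^{\pi/2}\big(V(x)^{-1/p}-V(\pi-x)^{-1/p}\big)\cos x\,dx>0.
\]

\subsection{Flat-core $p$-elasticae}

By a \emph{segment} we mean a curve with constant tangent vector $e_1$.

\begin{definition}\label{def:flat}
Let $N\geq1$ and $L_1,\dots,L_{N+1}\geq0$, and let $\sigma_1,\dots,\sigma_N\perp e_1$ be unit vectors. The associated \emph{standard flat-core curve} starts at the origin and runs through a segment of length $L_1$, a loop of direction $\sigma_1$, a segment of length $L_2$, and so on, ending with a loop of direction $\sigma_N$ and a segment of length $L_{N+1}$.

A \emph{flat-core pinned $p$-elastica} is an element of $\Ap$ that agrees with such a curve up to similarity and reparametrization. For $d=2$, it is \emph{quasi-alternating} if $L_1,L_{N+1}>0$, and if $L_j>0$ whenever $2\leq j\leq N$ and $\sigma_{j-1}\neq\sigma_j$.
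\end{definition}

\begin{remark}
This is the definition of \cite[Section 2.2]{MY} after the reflection $x_1\mapsto-x_1$. Indeed, the loop is written there as
\[
(2\tanh_ps-s)e_1+\tfrac{p}{p-1}(\sech_ps)^{p-1}\sigma,\qquad |s|\leq K,
\]
where $\sech_p=\cos^{2/p}a$, $\tanh_p'=\cos^2a$, and $a$ is the inverse of $y\mapsto\int_0^y\cos^{-2/p}x\,dx$. Its tangent vector is $\cos(2a)e_1-\sin(2a)\sigma$. Since $\varphi(s+K)=\pi+2a(s)$, the reflection turns this into \eqref{eq:loop}. The further relation in \cite{MY} involving $\sum_jL_j$ only records the value of $|P_0-P_1|/L$.
\end{remark}

Similarities and reversal of the parameter do not affect stability. It is therefore enough to treat a standard flat-core curve $\gamma:[0,L]\to\R^d$. By the above properties of loops,
\begin{equation}\label{eq:basic}
\gamma\in C^2([0,L];\R^d),\qquad \gamma'(L)=e_1,\qquad \gamma(L)=\ell e_1\ \text{ with }\ 0<\ell<L,
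\end{equation}
and the admissible set is $\Ap=\Ap(0,\ell e_1,L)$.

\section{The stability of quasi-alternating curves in the plane}\label{sect:2D}

For a compact interval $I$, a function $\theta\in W^{1,p}(I)$, and $y\in\R$, put
\[
E_I[\theta]:=\int_I\Big(\frac1p|\theta'|^p+\frac1qV(\theta)\Big)ds,\qquad G(y):=\int_0^yV^{1/q}\,dx.
\]
If $d=2$ and $\eta\in\Ap$ has tangent vector $(\cos\theta,\sin\theta)$, then $\int_0^L\cos\theta\,ds=\ell$, and so
\begin{equation}\label{eq:BE}
E_{[0,L]}[\theta]=\frac1p\B_p[\eta]+\frac{2^{p-1}}{q}(L-\ell).
\end{equation}
We may thus work with $E$ in place of $\B_p$.

For any constant $m\leq\min_IV(\theta)$, Young's inequality gives
\begin{equation}\label{eq:Young}
E_I[\theta]\geq\frac{m|I|}{q}+\int_I\big(V(\theta)-m\big)^{1/q}|\theta'|\,ds.
\end{equation}
The choice $m=0$ yields the Modica--Mortola bound
\begin{equation}\label{eq:MM}
E_{[s,t]}[\theta]\geq|G(\theta(t))-G(\theta(s))|,
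\end{equation}
with equality if $\theta'=\pm V(\theta)^{1/p}$ on $[s,t]$ with a fixed sign. The largest choice of $m$ shows that a function which stays close to a well $\alpha$ obeys the same bound as if it had reached $\alpha$.

\begin{lemma}\label{lem:segment}
Let $\delta\in(0,\pi]$ satisfy $\int_0^\delta V^{-1/p}\,dx\leq|I|/q$. If $\alpha\in2\pi\Z$, $\theta\in W^{1,p}(I)$, and $|\theta-\alpha|\leq\delta$ on $I$, then
\[
E_I[\theta]\geq|G(\theta(s))-G(\alpha)|\qquad\text{for all }s\in I.
\]
\end{lemma}

\begin{proof}
As $V$ is even and $2\pi$-periodic, neither side changes if we replace $(\theta,\alpha)$ by $(|\theta-\alpha|,0)$. So we may assume that $\alpha=0$ and $\theta(I)=[a,b]\subset[0,\delta]$, and it suffices to show $E_I[\theta]\geq G(b)$.

Let $m:=V(a)=\min_IV(\theta)$. Since $t_+^{1/q}\geq t$ for $t\leq1$, we have on $(0,\pi]$
\[
(V-m)_+^{1/q}=V^{1/q}\Big(1-\frac mV\Big)_+^{1/q}\geq V^{1/q}-mV^{-1/p}.
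\]
The left-hand side vanishes on $[0,a]$, and $\theta$ takes every value in $[a,b]$. Hence \eqref{eq:Young} gives
\begin{align*}
E_I[\theta]&\geq\frac{m|I|}{q}+\int_0^b(V-m)_+^{1/q}\,dx\\
&\geq G(b)+m\Big(\frac{|I|}{q}-\int_0^bV^{-1/p}\,dx\Big)\geq G(b).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
Let $\gamma$ be a quasi-alternating standard flat-core curve with tangential angle $\theta_*$, and let $2h$ be the smallest positive number among $L_1,\dots,L_{N+1}$. Since $V^{-1/p}$ is locally integrable, we can fix $\delta\in(0,\pi]$ with
\begin{equation}\label{eq:delta}
\int_0^\delta V^{-1/p}\,dx\leq\frac hq.
\end{equation}
The curves $\eta\in\Ap$ with $\|\eta'-\gamma'\|_{L^\infty}<2\sin(\delta/2)$ form a $W^{2,p}$-neighborhood of $\gamma$ in $\Ap$. Each of them has a tangential angle $\theta\in W^{1,p}(0,L)$ with $|\theta-\theta_*|<\delta$. By \eqref{eq:BE}, we need only show $E_{[0,L]}[\theta]\geq E_{[0,L]}[\theta_*]$.

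Cut $[0,L]$ at the midpoint of every segment of positive length that lies between two loops. Since $\gamma$ is quasi-alternating, each resulting interval is a union
\[
J=I_-\cup[s,t]\cup I_+
\]
of three consecutive intervals. On $I_-$ and $I_+$ the curve $\gamma$ is a segment of length at least $h$, and on $[s,t]$ it is a chain of loops of one direction. Thus $\theta_*\equiv\alpha_\pm\in2\pi\Z$ on $I_\pm$. Moreover, by \eqref{eq:phi} and \eqref{eq:loop}, $\theta_*$ attains equality in \eqref{eq:MM} on $J$. Applying Lemma~\ref{lem:segment} on $I_\pm$ and \eqref{eq:MM} on $[s,t]$, we get
\begin{align*}
E_J[\theta]&\geq|G(\theta(s))-G(\alpha_-)|+|G(\theta(t))-G(\theta(s))|+|G(\alpha_+)-G(\theta(t))|\\
&\geq|G(\alpha_+)-G(\alpha_-)|=E_J[\theta_*].
\end{align*}
Summing over the intervals $J$ finishes the proof.
\end{proof}

\begin{remark}
The proof gives minimality in an explicit $C^1$-neighborhood. By \eqref{eq:delta}, its radius depends only on $p$ and $h$, and not on the number of loops.
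\end{remark}

\section{The instability of flat-core curves in higher dimensions}\label{sect:nD}

We first show that, to prove instability, it is enough to move the endpoints apart without raising the energy.

\begin{lemma}\label{lem:trim}
Let $d\geq2$ and let $\gamma$ be a standard flat-core curve. Assume that there are unit-speed curves $\gamma_n\in W^{2,p}(0,L;\R^d)$ with $\gamma_n(0)=0$ such that
\begin{equation}\label{eq:T}
\gamma_n\to\gamma\ \text{ in }W^{2,p},\qquad \B_p[\gamma_n]\leq\B_p[\gamma],\qquad |\gamma_n(L)|>\ell.
\end{equation}
Then $\gamma$ is unstable.
\end{lemma}

\begin{proof}
Let $g_n(t):=|\gamma_n(t)|-\ell t/L$ and $g(t):=|\gamma(t)|-\ell t/L$. Since $g_n(0)=0<g_n(L)$, the function $g_n$ has a largest zero $t_n<L$ and is positive on $(t_n,L]$. By \eqref{eq:basic}, $g(L)=0$ and $g'(L)=1-\ell/L>0$. For each $t<L$ close to $L$ we thus have $g_n(t)\to g(t)<0$, so that $t_n>t$ for large $n$. Therefore $\lambda_n:=t_n/L<1$ tends to $1$.

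For large $n$, the vectors $\lambda_n^{-1}\gamma_n(t_n)$ have norm $\ell$, and they converge to $\ell e_1$. Choose rotations $R_n\to\mathrm{Id}$ that map them to $\ell e_1$, and set
\[
\eta_n(s):=\lambda_n^{-1}R_n\gamma_n(\lambda_ns),\qquad s\in[0,L].
\]
Then $\eta_n\in\Ap$ and
\[
\B_p[\eta_n]=\lambda_n^{p-1}\int_0^{t_n}|\gamma_n''|^p\,ds\leq\lambda_n^{p-1}\B_p[\gamma]<\B_p[\gamma].
\]
Finally, $\eta_n\to\gamma$ in $W^{2,p}$. Indeed, $\eta_n(0)=0$, $\eta_n'(0)\to\gamma'(0)$, and $\eta_n''=\lambda_nR_n\gamma_n''(\lambda_n\cdot)$, while the continuity of $\gamma''$ gives
\[
\|\gamma_n''(\lambda_n\cdot)-\gamma''\|_{L^p}\leq\lambda_n^{-1/p}\|\gamma_n''-\gamma''\|_{L^p}+\|\gamma''(\lambda_n\cdot)-\gamma''\|_{L^p}\to0.\qedhere
\]
\end{proof}

We apply the lemma to the rotated curves of \cite[Section 4]{MY}.

\begin{proof}[Proof of Theorem~\ref{thm:nD}]
Let $\gamma$ be a standard flat-core curve. At the top $s_0:=L_1+K$ of its first loop, \eqref{eq:loop} gives
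\[
\gamma'(s_0)=-e_1,\qquad\gamma(s_0)\in\R e_1+r\sigma_1,\qquad r:=\int_0^K\sin\varphi\,ds>0.
\]
Since $d\geq3$, there are rotations $A_n\to\mathrm{Id}$ with $A_ne_1=e_1$ and $A_n\sigma_1\neq\sigma_1$. Define
\[
\gamma_n(s):=\begin{cases}\gamma(s),&s\in[0,s_0],\\ \gamma(s_0)+A_n\big(\gamma(s)-\gamma(s_0)\big),&s\in[s_0,L].\end{cases}
\]
The tangent vectors match at $s_0$, so $\gamma_n$ is a unit-speed $W^{2,p}$-curve. Clearly $\B_p[\gamma_n]=\B_p[\gamma]$ and $\gamma_n\to\gamma$ in $W^{2,p}$. Furthermore,
\[
\gamma_n(L)=\ell e_1+r(\sigma_1-A_n\sigma_1),
\]
where the last term is nonzero and orthogonal to $e_1$. Hence $|\gamma_n(L)|>\ell$, and Lemma~\ref{lem:trim} applies.
\end{proof}

Both main theorems are now proved. To make the flat-core classification self-contained, we also deduce the converse of Theorem~\ref{thm:2D} from Lemma~\ref{lem:trim}.

\begin{proposition}[{\cite[Theorem 2.13]{MY_Crelle}}]\label{prop:converse}
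If $d=2$, then every stable flat-core pinned $p$-elastica is quasi-alternating.
\end{proposition}

\begin{proof}
Let $\gamma$ be a standard flat-core curve that is not quasi-alternating. Extend $T:=\gamma'$ by $e_1$ to a $C^1$-map on $[0,\infty)$. After reversing the curve if necessary, either $L_1=0$, or two loops of opposite directions meet at some $s_0$. For large $n$, let $[a_n,b_n]:=[0,\frac1n]$ in the first case and $[a_n,b_n]:=[s_0-\frac1n,s_0+\frac1n]$ in the second. In the second case, $T(a_n)=T(b_n)$ by \eqref{eq:phi} and \eqref{eq:loop}.

We delete the arc over $[a_n,b_n]$ and append a segment of the same length. That is, we define $\gamma_n$ by $\gamma_n(0)=0$ and
\[
\gamma_n'(s):=\begin{cases}T(s),&s\in[0,a_n),\\ T(s+b_n-a_n),&s\in[a_n,L].\end{cases}
\]
Then $\gamma_n\in W^{2,p}$ and $\B_p[\gamma_n]\leq\B_p[\gamma]$. Since $T$ and $T'$ are uniformly continuous, $\gamma_n\to\gamma$ in $W^{2,p}$. Lastly,
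\[
\langle\gamma_n(L),e_1\rangle=\ell+\int_{a_n}^{b_n}\big(1-\langle T,e_1\rangle\big)\,ds>\ell.
\]
Thus \eqref{eq:T} holds, and $\gamma$ is unstable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We use two known facts, valid for all $p\in(1,\infty)$.
\begin{itemize}
\item[(a)] For $d=2$, a local minimizer of $\B_p$ in $\Ap$ that is not a flat-core pinned $p$-elastica is a global minimizer \cite[Corollary 2.14]{MY_Crelle}.
\item[(b)] For $d\geq3$, every pinned $p$-elastica, and hence every local minimizer, is planar or is a flat-core pinned $p$-elastica. Moreover, the minimum of $\B_p$ in $\Ap$ is attained by a planar curve \cite[Theorem 1.6 and Corollary 1.7]{GM}.
\end{itemize}
For $d=2$, combine (a) with Theorem~\ref{thm:2D} and Proposition~\ref{prop:converse}. For $d\geq3$, a local minimizer is not flat-core by Theorem~\ref{thm:nD}, so it is planar by (b). By (a) it minimizes $\B_p$ among the admissible curves in its plane. This minimum is the same for all planes through $P_0$ and $P_1$, and by (b) it equals the minimum in $\Ap$.
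\end{proof}

\end{document}
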